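\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{Rigidity and integrality of singular special K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

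\begin{document}
\maketitle

\begin{abstract}
Singular special K\"ahler structures on a compact Riemann surface come in large families, and their monodromy is typically transcendental.
We show that the opposite happens in higher dimensions.
Consider an irreducible special K\"ahler structure of finite mass and with quasi-unipotent local monodromy on a Zariski open subset of a projective manifold with $b_1=0$.
Unless its cubic form is of Fermat type, its monodromy is rigid, is defined over a ring of algebraic integers, and comes from a family of abelian varieties.
The moduli space of such structures with fixed singularities is a finite union of circles.
\end{abstract}

\section{Introduction}

We start with the objects studied in this paper.

\begin{defn}[\cite{Freed}]
An \emph{(affine) special K\"ahler structure} on a complex manifold $(U,I)$ consists of a K\"ahler metric $g$ and a flat torsion-free connection $\nabla$ on $TU$ which preserves the K\"ahler form $\omega$ and satisfies $d^\nabla I=0$.
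\end{defn}

Such a structure makes the flat bundle $V:=TU\otimes\C$ into a polarized \emph{real} variation of Hodge structure of weight one, with Hodge bundle $F:=T^{1,0}U$.
The derivative of the period map is a holomorphic cubic form $\Xi$ on $U$.

The interest in special K\"ahler geometry comes from algebraic integrable systems, that is, Lagrangian fibrations by polarized abelian varieties.
Their bases are the special K\"ahler manifolds equipped with a flat lattice on which $\omega$ is integral~\cite{DM,DW,Freed}.
In physics this lattice expresses Dirac quantization, and it is imposed as a separate axiom.
Complete special K\"ahler metrics are flat~\cite{Lu}, so the global theory concerns structures with singularities.
A basic question is how far the singular special K\"ahler structures on a compact manifold are from the algebraic ones.

In dimension one they are very far.
Haydys and Xu~\cite{HX} showed that a singular hyperbolic metric and a meromorphic cubic differential can be prescribed freely, and they determined the moduli spaces.
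For instance, on $\PP^1$ the special K\"ahler metrics with $k\ge 7$ given logarithmic singularities of order zero form, up to scale, a Zariski open subset of $\PP^{k-6}$.
Their hyperbolic metrics, and hence their monodromies, are pairwise distinct, so all but countably many of the monodromies are transcendental.
It is integrality that singles out the bases of elliptic K3 surfaces~\cite{Ouyang}.

In higher dimensions, global results such as~\cite{Bakker,TZ,Varvak} start from an integrable system.
We assume no lattice, and we prove that the abelian varieties are nevertheless present.
The precise statement needs two definitions.
Throughout, $(X,\omega_X)$ is a connected projective K\"ahler manifold of dimension $n$, and $U\subset X$ is a non-empty Zariski open subset.

\begin{defn}\label{Defn_FiniteType}
A special K\"ahler structure on $U$ is \emph{of finite type} if
\begin{enumerate}[(a)]
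\item it has finite mass, i.e., $\int_U\omega\wedge\omega_X^{n-1}<\infty$;
\item the eigenvalues of the monodromy of $\nabla$ around each divisor in $X\setminus U$ are roots of unity.
\end{enumerate}
\end{defn}

For the conical and logarithmic singularities of~\cite{HX} this means that the orders are rational and greater than $-1$.
The base of a Lagrangian fibration on a compact hyperk\"ahler manifold is always of finite type.

\begin{defn}
A special K\"ahler structure on $U$ is
\begin{itemize}
\item \emph{irreducible}, if $g$ is not locally a product of K\"ahler metrics;
\item \emph{of Fermat type}, if at a general point $\Xi$ is a sum of $n$ cubes of linear forms;
\item \emph{isothermic}, if some Zariski open subset of $U$ carries a non-zero $d^\nabla$-closed holomorphic one-form with values in $S^2F\subset S^2V$.
\end{itemize}
\end{defn}

The last name is borrowed from~\cite{BDPP}.
We shall see that an irreducible isothermic structure of finite type is of Fermat type.
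Our main result is the following.

\begin{thm}\label{Thm_Main}
Let $n\ge 2$ and let $(g,\nabla)$ be an irreducible special K\"ahler structure of finite type on $U\subset X$.
Assume one of the following:
\begin{enumerate}[\rm (A)]
\item $b_1(X)=0$ and $(g,\nabla)$ is not of Fermat type;
\item $X=\PP^n$, $\omega\ge c\,\omega_X$ for some $c>0$, and $(g,\nabla)$ is not isothermic.
\end{enumerate}
Then:
\begin{enumerate}[(i)]
\item The monodromy $\pi_1(U)\to\Sp(2n,\C)$ is cohomologically rigid, i.e., it has no non-trivial first order deformation preserving the conjugacy classes of the local monodromies.
\item The monodromy is conjugate into $\Sp(2n,\cO_L)$ for some number field $L$, and its traces are totally real.
\item There is a polarized abelian scheme $\pi\colon A\to U$ such that $V$ is a direct summand of the real variation of Hodge structure $R^1\pi_*\R$.
\end{enumerate}
\end{thm}

Condition (b) of Definition~\ref{Defn_FiniteType} is necessary for (iii) by the monodromy theorem.
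The inequality in (B) is the analogue of requiring all cone angles to be at most $2\pi$.
Projective space is the case relevant for compact hyperk\"ahler manifolds~\cite{OpenAI}.

The moduli spaces of~\cite{HX} are open dense subsets of odd-dimensional spheres, whose dimension can be arbitrarily large.
Their higher-dimensional counterparts are as small as possible.

\begin{thm}\label{Thm_Moduli}
Let $b_1(X)=0$.
Fix $U$, and fix the eigenvalues of the monodromy around each divisor in $X\setminus U$.
Let $\mathcal M$ be the set of irreducible special K\"ahler structures of finite type with these data which are not of Fermat type, modulo rescaling of the metric.
Then $\mathcal M$ is a finite union of circles.
The metric is constant along each circle, and two structures lie on the same circle if and only if their monodromies are isomorphic.
\end{thm}

These theorems have two limitations.
First, the Fermat case is treated only under hypothesis (B).
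For $n\ge3$ a general cubic form is not a sum of $n$ cubes, but for $n=2$ it is, so in dimension two only (B) applies.
Second, we do not claim that $\dim A=n$; see Remark~\ref{Rem_Integrable}.

\medskip

The core of the paper is the proof of (i).
To a deformation of the monodromy we attach its torsion, which is a holomorphic tensor.
Linear algebra of the cubic form shows that the torsion is determined by a one-form, and finite mass forces this one-form to extend to $X$.
Part (ii) then follows from the theorem of Esnault--Groechenig and Klevdal--Patrikis~\cite{EG,KP}.
For (iii) we follow the pattern of~\cite{CS,LS}: we show that each Galois conjugate of $V$ has at most two non-zero Hodge numbers.
Thus Simpson's conjecture that rigid local systems come from geometry~\cite{Simpson} holds for these local systems.

Some auxiliary statements are needed on the way.
Section~\ref{Sect_Cubic} contains the linear algebra, which rests on the normality of the Hessian hypersurface of a smooth indecomposable cubic.
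In at most six variables this normality is due to Bricalli, Favale and Pirola~\cite{BFP}.
In Section~\ref{Sect_Periods} we show that $\Xi$ is smooth at a general point and that the monodromy is Zariski dense.
For this we use the Ax--Schanuel theorem of~\cite{BCFN}, which does not require a lattice.
The idea of applying Ax--Schanuel to Lagrangian fibrations is due to Bakker~\cite{Bakker}, and their Mumford--Tate groups are studied in~\cite{Varvak}.
Theorem~\ref{Thm_Main} is proved in Sections~\ref{Sect_Rigidity} and~\ref{Sect_Abelian}, and Theorem~\ref{Thm_Moduli} in Section~\ref{Sect_Moduli}.

\section{Preliminaries}\label{Sect_Prelim}

We recall the local picture from~\cite{Freed}.
Let $\sigma$ be the projection $TU\otimes\C\to F$, viewed as a $(1,0)$-form with values in $V$.
Then $d^\nabla\sigma=0$, and $\sigma$ identifies the holomorphic tangent bundle $T$ with the holomorphic subbundle $F\subset V$.
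The polarization $\langle\cdot,\cdot\rangle$ is the complex bilinear extension of $\omega$, and the Hodge metric is $g$.
We have
\[
\nabla=\nabla^{LC}+\theta+\bar\theta,\qquad \Xi(x,y,z)=\langle\theta_xy,z\rangle,
\]
where $\theta_x\colon F\to\bar F\cong F^*$ is the Higgs field.
This normalization of $\Xi$ differs from the usual one by a constant.

Locally $\sigma=ds$, where $s$ is a holomorphic map to the space of flat sections of $V$.
In a suitable flat frame $s=(z,\partial\Phi/\partial z)$, where $z$ are special coordinates and $\Phi$ is the prepotential.
Let $D$ be the flat connection on $T$ defined by $z$.
Then
\begin{equation}\label{Eq_Prepotential}
\Xi=\mathrm{const}\cdot D^3\Phi,\qquad\text{and}\qquad \nabla_xy=D_xy\ \text{ whenever }\ \Xi(x,y,\cdot)=0.
\end{equation}

Suppose that the structure is of finite type.
By the Skoda--El Mir theorem, $\omega$ extends by zero to a closed positive current on $X$.
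Its local potentials are smooth on $U$, so it can be pulled back to any projective manifold whose image in $X$ meets $U$.
Hence finiteness of the mass is inherited by subvarieties, finite covers and birational models.
The same is true of quasi-unipotence by~\cite{Kashiwara}.
We fix a projective compactification $\bar U\to X$ of $U$ with simple normal crossing boundary, and a K\"ahler form $\omega_P$ of Poincar\'e type on $U$.

We use the following facts about a polarized complex variation of Hodge structure $W$ with quasi-unipotent local monodromy on a smooth quasi-projective variety $U$.
\begin{enumerate}[(H1)]
\item The flat bundle $W$ has a unique algebraic structure with regular singularities, and the Hodge filtration is algebraic.
The Hodge components of a global flat section are flat.
Moreover, $W$ is an orthogonal sum of subvariations with irreducible monodromy~\cite{Del70,Del87,Schmid}.
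\item Let $IH^1(W)\subset H^1(U,W)$ consist of the classes which vanish on small loops around the boundary divisors of $\bar U$.
This is the first intersection cohomology group~\cite[\S2]{EG}.
It is isomorphic to the space of harmonic one-forms which are $L^2$ with respect to $\omega_P$ and the Hodge metric, and this space decomposes according to Hodge type~\cite{CKS,KK}.
\item If $U$ is a curve and $W$ has types $(1,0)$ and $(0,1)$, then a non-zero holomorphic $L^2$ one-form with values in $W^{1,0}$ is not exact.
At a puncture with unipotent monodromy such a form is holomorphic with values in the canonical extension~\cite[\S\S4,7]{Zucker}.
\end{enumerate}
Cohomological rigidity of $V$ means that $IH^1(\mathfrak{sp}(V))=0$.

For Lagrangian fibrations, estimates of the following kind are proved in~\cite{TZ}.

\begin{lem}\label{Lem_Growth}
For a structure of finite type, $\omega\le C\omega_P$, the form $\sigma$ is algebraic, and the current $\omega$ on $\bar U$ has bounded local potentials.
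\end{lem}
\begin{proof}
Choose local coordinates $t_1,\dots,t_n$ on a unit polydisc in $\bar U$ which are rational functions and in which $U=\{t_1\cdots t_k\neq0\}$.
We claim that for some $\varepsilon>0$, on a smaller polydisc,
\begin{equation}\label{Eq_ConeBound}
\omega\le \ddb\,\psi_0,\qquad \psi_0:=C\sum_{j\le k}|t_j|^{2\varepsilon}+C\sum_{j>k}|t_j|^2 .
\end{equation}

Let $\Delta$ be a coordinate disc in the direction $t=t_j$ which meets $U$.
It is a piece of an algebraic curve of bounded degree, so $\int_\Delta\omega$ is bounded independently of $\Delta$.
Put $f:=\log|\partial_t|_g^2$.
The curvature of $F$ is given by $\theta$.
By the Schwarz lemma for the period map, $\ddb f$ is therefore bounded below by a fixed negative multiple of the Poincar\'e form of $\Delta\cap U$.
The mean value inequality now bounds $f$ from above on compact subsets of $\Delta\cap U$, uniformly in $\Delta$.
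This settles the case $j>k$.

Let $j\le k$, and let the $m$th power of the monodromy around $t=0$ be unipotent.
Sections of the canonical extension have at most logarithmic growth, so (H3) gives $f\le(2/m-2)\log|t|+O(\log|\log|t||)$ on each individual disc.
Hence, for $\varepsilon'<1/m$ and a suitable constant $C'$ independent of $\Delta$, the function
\[
f+(2-2\varepsilon')\log|t|-C'\log(-\log|t|)
\]
is subharmonic and tends to $-\infty$ at $t=0$.
It is uniformly bounded above on $|t|=1/2$, and therefore on $|t|\le1/2$.
This proves~\eqref{Eq_ConeBound} for $\varepsilon<\varepsilon'$.

It follows that $\omega\le C\omega_P$, and that $\sigma$ has moderate growth and so is algebraic.
If $\varphi$ is a local potential of $\omega$, then both $\varphi$ and $\psi_0-\varphi$ are plurisubharmonic.
Hence $\varphi$ is locally bounded.
\end{proof}

\begin{lem}\label{Lem_OneForms}
For a structure of finite type, any closed holomorphic one-form $\ell$ on $U$ with $\int_U i\ell\wedge\bar\ell\wedge\omega^{n-1}<\infty$ extends holomorphically to $\bar U$.
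\end{lem}
\begin{proof}
Since $\int_U\omega^n>0$, the class of $\omega$ on $\bar U$ is big~\cite{Boucksom}.
So it contains a current with analytic singularities which dominates a K\"ahler form $\omega_0$.
Write this current as $\omega+\ddb u$.
By Lemma~\ref{Lem_Growth} the function $u$ is bounded above.
Adding a small multiple of the logarithm of the norm of a section defining the boundary, and shrinking $\omega_0$, we may assume that $u\to-\infty$ at $\bar U\setminus U$.

Let $u_j$ be a regularized maximum of $u$ and $-j$.
It is smooth on $U$, constant outside a compact set, and $\omega+\ddb u_j\ge0$.
By Stokes' theorem,
\[
\int_{\{u>1-j\}} i\ell\wedge\bar\ell\wedge\omega_0^{n-1}
\le\int_U i\ell\wedge\bar\ell\wedge(\omega+\ddb u_j)^{n-1}
=\int_U i\ell\wedge\bar\ell\wedge\omega^{n-1}.
\]
Thus $\ell$ is square integrable on $\bar U$, and so it extends.
\end{proof}

\section{Cubic forms and their Hessians}\label{Sect_Cubic}

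In this section $T$ is a vector space of dimension $n$ and $\Xi\in S^3T^*$.
Put
\[
H(u):=\Xi(u,\cdot,\cdot)\colon T\to T^*,\qquad Q(u):=\Xi(u,u,\cdot)\in T^*.
\]
We call $\Xi$ \emph{smooth} if $Q(u)\ne0$ for $u\neq0$.
The \emph{centroid} of $\Xi$ consists of all $P\in\End T$ with $\Xi(Px,y,z)=\Xi(x,Py,z)$.

If $\Xi$ is smooth, the centroid is a commutative algebra.
It is reduced, because $P^2=0$ implies $Q(Px)=0$.
Its minimal idempotents give a splitting $T=\bigoplus T_\alpha$, $\Xi=\sum\Xi_\alpha$, in which each $\Xi_\alpha\in S^3T_\alpha^*$ is smooth and has scalar centroid.
We call $\Xi$ \emph{indecomposable} if there is only one summand.
A smooth binary cubic is a sum of two cubes, so no summand has dimension two.

For $n\le6$ the next statement is~\cite[Thm.\,A]{BFP}, and the facts in the first paragraph of the proof can also be found there.

\begin{prop}\label{Prop_Hessian}
If $n\ge3$ and $\Xi$ is smooth and indecomposable, then the hypersurface $R:=\{\det H=0\}\subset T$ is reduced, irreducible and normal.
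\end{prop}
\begin{proof}
The map $Q\colon T\to T^*$ is finite of degree $2^n$ and is ramified along $R$.
The variety
\[
\Gamma:=\{(u,v)\in T\times T\mid \Xi(u,v,\cdot)=0\}
\]
is identified with $T\times_{T^*}T$ by $(u,v)\mapsto(v+u,v-u)$, so it has pure dimension $n$.
Hence $H(v)$ has corank at most one outside codimension two in $T$.
If $\ker H(v)=\C u$, the differential of $\det H$ at $v$ is a non-zero multiple of $Q(u)$.
So $R$ is reduced, and it is smooth at such points, with tangent space $\ker Q(u)$.

\smallskip
\emph{Step 1. The monodromy group of $Q$ is a Weyl group.}
Let $\Omega$ be the set of the $2^n$ branches of $Q^{-1}$ near a general point.
Let $\Lambda$ be their span over $\Q$ in the space of germs of $T$-valued functions.
The monodromy group $\mathcal W$ acts linearly on $\Lambda$ and transitively on $\Omega$.
Since $\Omega=-\Omega$, there is no non-zero invariant vector.
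Since $T^*$ is simply connected, $\mathcal W$ is generated by the local monodromies around the components $\Delta$ of $Q(R)$.

We work near a general point of $\Delta$.
Let $u_\delta\in T$ span the conormal line at $\delta\in\Delta$, and let $v(\delta)\in R$ be any of the ramification points over $\delta$.
The map $R\to\Delta$ is \'etale at $v(\delta)$.
Hence the image of $H(v(\delta))$ is $T_\delta\Delta$, its kernel is $\C u_\delta$, and $u_\delta$ is transverse to $R$.
The last property says that $\Xi(u_\delta,u_\delta,u_\delta)\neq0$, so $Q(u_\delta)$ is transverse to $\Delta$.
A nearby point of $T^*$ can therefore be written uniquely as $\delta+tQ(u_\delta)$.
Its preimages near $v(\delta)$ are $v(\delta)\pm\sqrt t\,u_\delta$.
Their difference $\rho=2\sqrt t\,u_\delta$ does not depend on the choice of the ramification point.

Consequently the local monodromy $r$ satisfies $w-rw\in\{0,\pm\rho\}$ for all $w\in\Omega$.
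So $r$ is a reflection of $\Lambda$, and $\langle w,\rho^\vee\rangle\in\{0,\pm1\}$.
Each $\rho$ is a difference of two elements of $\Omega$.
It follows that the vectors $\pm\rho$ form a root system with Weyl group $\mathcal W$, and that $\Omega$ is an orbit of minuscule weights.

\smallskip
\emph{Step 2. The root system is irreducible.}
Otherwise $\Lambda=\Lambda_1\oplus\Lambda_2$ and $\Omega=\Omega_1+\Omega_2$, where $\Omega_j=-\Omega_j$.
Let $w=w_1+w_2\in\Omega$.
The germ $w_1$ is fixed by the stabilizer of $w$, so $w_1=P(w)$ for a rational map $P\colon T\dashrightarrow T$.
As $w_1$ is a linear combination of branches, $|P(w)|\le C|w|$, and so $P$ is linear.
By analytic continuation $P(w_1-w_2)=w_1$ as well.
Hence $P$ is a projection different from $0$ and $1$.
The equality $Q(w_1+w_2)=Q(w_1-w_2)$ gives $\Xi(Pw,(1-P)w,\cdot)=0$ for all $w\in T$.
So $\Xi$ is decomposable, a contradiction.

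\smallskip
\emph{Step 3. The orbit $\Omega$ is $\{\pm e_1,\dots,\pm e_m\}$ in type $C_m$ or $D_m$.}
We go through the other minuscule orbits with $\Omega=-\Omega$, using $|\Omega|=2^n\ge8$.
The orbits of cardinality $\binom{2k}{k}$ in type $A_{2k-1}$ and $56$ in type $E_7$ are excluded by their size.
The half-spin orbits of $D_4$ have the asserted form by triality.

There remain the spin orbit of $B_m$ with $m=n$ and the half-spin orbits of $D_m$ with $m=n+1\ge6$.
They consist of the sums $\sum\epsilon_jv_j$ with $\epsilon_j=\pm1$, where in the second case $\prod\epsilon_j$ is fixed.
We evaluate the germs $v_j$ at a general point.
The value $Q(\sum\epsilon_jv_j)$ does not depend on the signs, and the functions $1$ and $\epsilon_j\epsilon_k$, $j<k$, are linearly independent.
Hence $\Xi(v_j,v_k,\cdot)=0$ for $j\neq k$.
Contracting with $v_k$ shows that a relation $\sum c_jv_j=0$ implies $c_kQ(v_k)=0$.
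So the $v_j$ are linearly independent.
Thus $m=n$ and $\Xi$ is diagonal in the basis $(v_j)$, again a contradiction.

\smallskip
\emph{Step 4. Conclusion.}
By Step 3, $\mathcal W$ is transitive on the pairs $(w,w')$ with $w'\ne\pm w$.
Hence $\Gamma$ has exactly one component $\Gamma_0$ besides $T\times0$ and $0\times T$.
It dominates $R$, so $R$ is irreducible.
The part of $\Gamma_0$ lying over the points of $R\setminus\{0\}$ of corank at least two has dimension at most $n-1$, and its fibres have dimension at least two.
So the singular locus of $R$ has dimension at most $n-3$, and $R$ is normal by Serre's criterion.
\end{proof}

We view elements of $S^2T$ as symmetric maps $T^*\to T$.
The following equation for $B\in T^*\otimes\End T$ will govern the deformations of the monodromy:
\begin{equation}\label{Eq_B}
\Xi(x,B_yu,u)=\Xi(y,B_xu,u)\qquad\text{for all }x,y,u\in T.
\end{equation}

\begin{lem}\label{Lem_LinAlg}
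Let $\Xi$ be smooth.
\begin{enumerate}[(i)]
\item If $n\ge3$ and $\Xi$ is indecomposable, then each solution of~\eqref{Eq_B} has the form $B_xu=\ell(u)\,x+\phi H(x)u$ with $\ell\in T^*$ and $\phi\in S^2T$.
\item If $\Xi$ is a sum of $n$ cubes, then each solution of~\eqref{Eq_B} with $B_xu=B_ux$ has the form $B_x=\phi H(x)$ with $\phi\in S^2T$.
\item If $n\ge3$ and $\Xi$ is indecomposable, then each $\eta\in T^*\otimes S^2T$ with $\eta_xH(y)=\eta_yH(x)$ vanishes.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Define $M(u)\in\End T$ by $M(u)x=B_xu$.
Equation~\eqref{Eq_B} says that $H(u)M(u)$ is symmetric, so $M(u)$ preserves $\ker H(u)$.
On the corank one locus of $R$ it acts on this line by a regular function $\ell$, homogeneous of degree one.
The complement of that locus has codimension at least two in the normal variety $R$, so $\ell$ is the restriction of a linear form.

The matrix $H^{-1}$ has a simple pole along $R$, and the image of its residue is $\ker H$.
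Therefore $\phi:=(M-\ell)H^{-1}$ is regular in codimension one, and hence on $T$.
It is homogeneous of degree zero, so it is constant.
It is symmetric because $H\phi H$ is.
It remains to note that $H(u)x=H(x)u$.

(ii) Choose a basis $(e_a)$ with $\Xi(x,y,z)=\sum x_ay_az_a$.
Then~\eqref{Eq_B} reads $u_a(B_bu)_a=u_b(B_au)_b$.
For $a\neq b$ this gives $(B_bu)_a=\phi_{ab}u_b$ with $\phi_{ab}=\phi_{ba}$.
Also $(B_ae_b)_a=(B_be_a)_a=0$ for $a\ne b$, so $(B_au)_a=\phi_{aa}u_a$.

(iii) Transposing, we obtain $H(y)\eta_x=H(x)\eta_y$.
Thus for each $\lambda\in T^*$ the map $x\mapsto\eta_x\lambda$ lies in the centroid, so $\eta_x\lambda=c(\lambda)\,x$.
The symmetry of $\eta_x$ gives $c(\lambda)\mu=c(\mu)\lambda$ for all $\lambda,\mu\in T^*$.
Hence $c=0$.
\end{proof}

\section{Transcendence of the periods}\label{Sect_Periods}

In this section and the next two, $n\ge2$ and $(g,\nabla)$ is irreducible and of finite type.
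Let $G$ be the identity component of the Zariski closure of the monodromy group of $V$.

\begin{lem}\label{Lem_Irreducible}
The group $G$ acts irreducibly on the fibre of $V$ and is semisimple.
\end{lem}
\begin{proof}
Pass to a finite \'etale cover on which the Zariski closure is $G$, and write $V=\bigoplus W_j$ as in (H1).
The subbundles $F\cap W_j$ are $\nabla^{LC}$-parallel and span $F$.
Since $g$ is irreducible, we may assume $F\subset W_1$.
Any other $W_j$ is then a flat $\nabla^{LC}$-parallel subbundle of $\bar F$.
This would give a flat factor of $g$, which is impossible for $n\ge2$.
Finally, a connected irreducible subgroup of $\Sp(2n,\C)$ is semisimple.
\end{proof}

The primitive $s$ of $\sigma$ is defined on the universal cover of $U$ and has monodromy in the affine group of the fibre of $V$.
For an irreducible subvariety $Y\subset U$, let $G_Y$ and $\hat G_Y$ be the identity components of the Zariski closures of the linear and the affine monodromy groups of $Y_{\rm reg}$.

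Subvarieties come in countably many topologically locally trivial families.
Call a point \emph{very general} if it lies on no member of a non-dominant family.
Such points are dense in the analytic topology.
If $Y$ contains a very general point, then the normalizer of the image of $\pi_1(Y_{\rm reg})$ has finite index in $\pi_1(U)$, since it contains the image of the fundamental group of the total space of a dominant family~\cite[\S2]{Kollar}.
So $G_Y$ is normal in $G$, and $\hat G_Y$ is normal in $\hat G_U$.

\begin{lem}\label{Lem_Big}
If $\dim Y>0$ and $Y$ contains a very general point, then $G_Y\neq1$ and $\hat G_Y$ contains all translations.
\end{lem}
\begin{proof}
The translations in $\hat G_Y$ form a $G$-invariant subspace.
Suppose that it is zero.
Then $\hat G_Y\cong G_Y$ is reductive and fixes a point $c$.
So $s-c$ is a single-valued section of $V$ on a finite cover of $Y_{\rm reg}$, and $\sigma$ is exact on every curve in that cover.
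These curves have finite area, which contradicts (H3).
By Lemma~\ref{Lem_Irreducible}, $\hat G_Y$ therefore contains all translations.

If $G_Y=1$, then $F$ is flat along $Y$ by (H1).
The values of $s$ along $Y$ then lie in a translate of $F$.
This is impossible, because their affine span is $\hat G_Y$-invariant.
\end{proof}

We use the Ax--Schanuel theorem in the following form.

\begin{thm}[{\cite[Thm.\,A]{BCFN}}]\label{Thm_AS}
Let $\mathcal G$ be a connected perfect algebraic group.
Let $\mathcal P\to Y$ be an algebraic principal $\mathcal G$-bundle with a flat algebraic connection whose horizontal leaves are Zariski dense.
If an algebraic subset of $\mathcal P$ of dimension at most $\dim\mathcal G$ contains a germ of a horizontal analytic curve, then the projection of this germ is not Zariski dense in $Y$.
\end{thm}

In~\cite{BCFN} the group is assumed to be sparse, meaning that no proper Lie subalgebra is Zariski dense.
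Perfect groups are sparse, since by a theorem of Chevalley a Lie algebra and its algebraic hull have the same derived algebra.

\begin{prop}\label{Prop_NoCurves}
Let $\gamma$ be an irreducible germ of an analytic curve through a very general point of $U$.
\begin{enumerate}[(i)]
\item There is no local flat section $c$ of $V$ such that $s-c\in F$ along $\gamma$.
\item Suppose that $G=\Sp(2n,\C)$.
Let $W$ be a Galois conjugate of $V$, i.e., a local system obtained by applying an automorphism of $\C$ to the monodromy.
Let $E\subset W$ be an algebraic subbundle of rank at most $n$.
Then no non-zero local flat section of $W$ lies in $E$ along $\gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), put $W:=V\oplus\cO$ with the connection $(v,f)\mapsto(\nabla v+f\sigma,df)$, and put $E:=F\oplus\cO$.
This connection is algebraic by Lemma~\ref{Lem_Growth}.
It is regular, being an extension of regular connections.
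The section $e:=(c-s,1)$ is flat.
So in both cases we must exclude that a flat section $e$ of $W$ lies in $E$ along $\gamma$.

Let $Y$ be the Zariski closure of $\gamma$.
Replace $Y$ by a finite \'etale cover of $Y_{\rm reg}$ on which the Zariski closure $\mathcal G$ of the monodromy of $W$ is connected.
By Lemma~\ref{Lem_Big}, in case (i) we have $\mathcal G=G_Y\ltimes\C^{2n}$.
Here $G_Y$ is a non-trivial normal subgroup of $G$, so it is semisimple and fixes no non-zero vector.
In case (ii) we have $G_Y=G$ by simplicity, and so $\mathcal G=\Sp(2n,\C)$.
In both cases $\mathcal G$ is perfect.

Let $\mathcal P$ be the Zariski closure of a horizontal leaf in the frame bundle of $W|_Y$.
By regularity it is a principal $\mathcal G$-bundle~\cite{Del70}.
Let $e_0$ be the constant coordinate vector of $e$ along the leaf, and put $\Sigma:=\{b\in\mathcal P\mid b(e_0)\in E\}$.
The orbit $\mathcal Ge_0$ is $\C^{2n}\times\{1\}$ in case (i) and $\C^{2n}\setminus\{0\}$ in case (ii).
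Hence $\Sigma$ has codimension at least $n$ in every fibre of $\mathcal P$, and
\[
\dim\Sigma\le\dim Y+\dim\mathcal G-n\le\dim\mathcal G.
\]
If $e$ lay in $E$ along $\gamma$, then $\Sigma$ would contain a horizontal lift of $\gamma$, contrary to Theorem~\ref{Thm_AS}.
\end{proof}

\begin{prop}\label{Prop_GenericCubic}
The following holds:
\begin{enumerate}[(i)]
\item $\Xi$ is smooth at a general point;
\item $G=\Sp(2n,\C)$;
\item either $(g,\nabla)$ is of Fermat type, or $n\ge3$ and $\Xi$ is indecomposable at a general point.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The form $\Xi$ is algebraic.
If the claim fails, then on some open set there is a nowhere vanishing holomorphic vector field $v$ with $D^3\Phi(v,v,\cdot)=0$.
We show that the image of $s$ is covered by lines, as happens for Legendrian varieties~\cite{LM}.
Suppose that $D^k\Phi(v,\dots,v,\cdot)=0$ identically.
Differentiating $D^k\Phi(v,\dots,v)=0$ in an arbitrary direction gives $D^{k+1}\Phi(v,\dots,v,\cdot)=0$.
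So this identity holds for all $k\ge3$.
In special coordinates it follows that $s(p+tv_p)=s(p)+t\,\sigma(v_p)$.
Along this line $s-s(p)$ is a multiple of $ds/dt\in F$.
For very general $p$ this contradicts Proposition~\ref{Prop_NoCurves}(i).

(ii) We work at a point where $\Xi$ is smooth.
The Lie algebra $\fg$ of the reductive group $G$ is the annihilator of the $G$-invariant tensors.
By (H1) these are sums of flat tensors of pure Hodge type.
Hence $\theta_x\in\fg$, and the operator $h$ which equals $1$ on $F$ and $-1$ on $\bar F$ normalizes $\fg$.
By Lemma~\ref{Lem_Irreducible}, $h\in\fg$.

Choose a Cartan subalgebra containing $h$, and positive roots for which $h$ is dominant.
Then the highest weight vector $v$ lies in $F$.
Let $\lambda$ be its weight.
By smoothness $\langle\theta_xv,v\rangle\neq0$ for some $x$, so $-2\lambda$ is a root.
The only roots divisible by two in the weight lattice are the long roots of factors of type $C_m$, $m\ge1$.
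Thus $V$ is the standard representation of such a factor, and $\fg=\mathfrak{sp}(V)$.

(iii) If the claim fails, then on some open set there is a holomorphic splitting $T=T_1\oplus T_2$, $\Xi=\Xi_1+\Xi_2$, where $\Xi_1$ is indecomposable, $\operatorname{rk}T_1\ge3$, and $T_2\neq0$.
Let $x,x',x''$ be sections of $T_1$ and let $y,y'$ be sections of $T_2$.
Differentiating $\Xi(x',y,y')=0$ and $\Xi(y,x',x'')=0$ along $x$, we obtain
\[
\Xi(D_xx',y,y')=-D\Xi(x,x',y,y'),\qquad \Xi(D_xy,x',x'')=-D\Xi(y,x,x',x'').
\]
The tensor $D\Xi$ is totally symmetric.
So the first identity shows that $T_1$ is integrable.
The second shows that the $T_1$-component of $x\mapsto D_xy$ lies in the centroid of $\Xi_1$.
By~\eqref{Eq_Prepotential}, there is therefore a section $\kappa$ of $T_2^*$ with
\[
\nabla_xy\equiv\kappa(y)\,x \pmod{T_2}.
\]

Trivialize $V$ by flat sections.
In $V\oplus\C$ put $\hat s:=(s,1)$ and $\hat y:=(y,0)-\kappa(y)\hat s$, and let $\hat T_2$ be the bundle of all $\hat y$.
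The last formula gives $\partial_x\hat y\equiv\nu(x,y)\,\hat s\pmod{\hat T_2}$ for some bilinear form $\nu$.
Differentiating again, we get $\partial_{x'}\partial_x\hat y\equiv\nu(x,y)\,x'$ modulo $T_2\oplus\C\hat s$.
Since $T_1$ is integrable, $\nu(x,y)x'=\nu(x',y)x$, and so $\nu=0$.
Thus $\hat T_2$ is constant along the leaves of $T_1$.

Take a leaf through a very general point and a non-zero vector in this constant space.
Up to scale it is $(c,1)$ or $(c,0)$.
Along the leaf we have $s-c\in T_2\subset F$ in the first case and $c\in F$ in the second.
Both are excluded by Proposition~\ref{Prop_NoCurves}.
\end{proof}

\section{Rigidity of the monodromy}\label{Sect_Rigidity}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}(i)]
Since $b_1(\PP^n)=0$, in case (B) we may assume that the structure is of Fermat type.
By Proposition~\ref{Prop_GenericCubic}, there is a Zariski open set $U_0\subset U$ on which $\Xi$ is smooth, and is indecomposable in case (A) and a sum of $n$ cubes in case (B).
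In case (A) we have $n\ge3$.

The local system $\fs:=\mathfrak{sp}(V)$ is a polarized real variation of weight zero.
Its Hodge decomposition is $\fs^1\oplus\fs^0\oplus\fs^{-1}$, where $\fs^1=S^2F$ annihilates $F$ and $\fs^0=\End F$.
By (H2), $IH^1(\fs)$ is a real Hodge structure with types $(2,-1)$, $(1,0)$ and their conjugates.
So it suffices to treat the sum of the first two types.
A class in this sum is represented by a closed $L^2$ form
\[
a=B+B',
\]
where $B$ is a $(1,0)$-form with values in $\fs^0$ and $B'$ is a one-form with values in $\fs^1$.
The $\fs^{-1}$-component of the equation $d^\nabla a=0$ is $[\theta_x,B_y]=[\theta_y,B_x]$.
Since $\langle[\theta_x,B_y]u,u\rangle=2\,\Xi(x,B_yu,u)$, this is equation~\eqref{Eq_B}.

\smallskip
\emph{Step 1. The torsion of $a$ vanishes.}
Put $\tau:=a\wedge\sigma=B\wedge\sigma$, so that $\tau(x,y)=B_xy-B_yx$.
This is a closed $(2,0)$-form with values in $F$, and therefore holomorphic.

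In case (A), Lemma~\ref{Lem_LinAlg}(i) gives
\[
\tau(x,y)=\ell(y)\,x-\ell(x)\,y
\]
on $U_0$.
Here $\ell$ is a constant multiple of the trace of $\tau$.
Hence $\ell$ is holomorphic on $U$, and $|\ell|_g\le C|B|_g$ with $C$ depending only on $n$.
From $d^\nabla\tau=0$ we get $\sigma\wedge d\ell=0$, and so $d\ell=0$ because $n\geq 3$.
By Lemma~\ref{Lem_Growth},
\[
\int_U i\ell\wedge\bar\ell\wedge\omega^{n-1}
\le C\int_U i\tr(B\wedge B^*)\wedge\omega^{n-1}
\le C'\int_U i\tr(B\wedge B^*)\wedge\omega_P^{n-1}<\infty .
\]
By Lemma~\ref{Lem_OneForms}, $\ell$ is holomorphic on $\bar U$.
Since $b_1(\bar U)=b_1(X)=0$, we conclude that $\ell=0$.

In case (B), $\tau$ is $L^2$ with respect to $\omega_P$ and the Hodge metric, because $\sigma$ is bounded.
Both of these metrics dominate a multiple of $\omega_X$, and the $L^2$ norm of a $(2,0)$-form is monotone in the metric of the base.
So $\tau$ is a square integrable section of $\Omega^2\otimes T$ over $\PP^n$, and it extends holomorphically.
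The Euler sequence and Bott's formula give $H^0(\PP^n,\Omega^2\otimes T)=0$.
Hence $\tau=0$.

\smallskip
\emph{Step 2. The form $a$ is exact.}
By Step 1 and Lemma~\ref{Lem_LinAlg}(i),(ii), on $U_0$ we have $B=[\theta,\phi]$ for a section $\phi$ of $\fs^1$.
The vectors $\theta_xy$ span $\bar F$, so $[\theta,\cdot]$ is injective on $\fs^1$.
In particular $\phi$ is unique and smooth.
The form
\[
\eta:=a-\nabla\phi=B'-\nabla^{LC}\phi
\]
is closed and takes values in $\fs^1$.
The $\fs^0$-component of $d^\nabla\eta=0$ is $[\theta\wedge\eta]=0$.
Its $(1,1)$-part shows, by the same injectivity, that $\eta$ has type $(1,0)$.
So $\eta$ is a closed holomorphic one-form with values in $S^2F$.
The $(2,0)$-part says that $\eta_xH(y)=\eta_yH(x)$.

In case (A), $\eta=0$ by Lemma~\ref{Lem_LinAlg}(iii).
In case (B), $\eta=0$ because the structure is not isothermic.
Thus $a$ is exact on $U_0$.
The restriction $H^1(U,\fs)\to H^1(U_0,\fs)$ is injective, so the class of $a$ is zero.
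\end{proof}

\begin{rem}
The end of the proof shows that an isothermic structure is of Fermat type.
Also, for a structure which is not of Fermat type and for arbitrary $X$, the map $a\mapsto\ell$ is injective.
Hence $\dim IH^1(\fs)\le b_1(X)$.
\end{rem}

\section{Special K\"ahler structures and abelian schemes}\label{Sect_Abelian}

Hypotheses (A) and (B) are not used in this section.
We only assume that $IH^1(\fs)=0$.

Klevdal and Patrikis~\cite[Thm.\,1.2]{KP}, extending~\cite{EG}, proved the following.
Let $\pi_1(U)\to\Sp(2n,\C)$ be cohomologically rigid, have quasi-unipotent local monodromy, and factor through no proper parabolic subgroup.
Then it is conjugate to a representation into $\Sp(2n,\cO_L)$ for a number field $L$.
By Proposition~\ref{Prop_GenericCubic}(ii), this applies to $V$.

Every Galois conjugate $W$ of $V$ is again cohomologically rigid, has quasi-unipotent local monodromy, and is Zariski dense in $\Sp(2n,\C)$.
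A local system with these properties underlies a polarized complex variation of Hodge structure~\cite{Simpson,Mochizuki}; see~\cite[\S1.5]{Langer} for this formulation.

\begin{lem}\label{Lem_WeightOne}
Every Galois conjugate $W$ of $V$ has at most two non-zero Hodge summands.
\end{lem}
\begin{proof}
Since $W$ is irreducible, we may write the Hodge decomposition as $W=W^0\oplus\dots\oplus W^w$ with all $W^j\neq0$.
The Higgs field, again denoted by $\theta$, maps $W^j$ to $W^{j-1}$.
The symplectic form is the only flat bilinear form up to scale, so by (H1) it has pure type.
It therefore pairs $W^j$ with $W^{w-j}$.

Suppose that $w\ge2$.
Then $E:=W^w$ is an isotropic algebraic subbundle, so its rank is at most $n$.
A local flat trivialization defines a holomorphic map from the total space of $E$ to $\C^{2n}$, which is injective on each fibre of $E$.
The kernel of its differential at $e\in E$ is isomorphic to $\{x\in T\mid\theta_xe=0\}$.
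If this kernel were always non-zero, the constant rank theorem would give a curve through a very general point along which a non-zero flat section lies in $E$.
This is excluded by Proposition~\ref{Prop_NoCurves}(ii).
Hence for some $e$ the space $\{\theta_xe\mid x\in T\}\subset W^{w-1}$ has dimension $n$.

If $w\ge3$, then $W^1$ and $W^{w-1}$ are distinct summands of rank at least $n$, which leaves no room for $W^0$.
Let $w=2$.
The expression $\langle\theta_xe,\theta_ye\rangle=-\langle e,\theta_x\theta_ye\rangle$ is both skew and symmetric in $x$ and $y$, so it vanishes.
Thus $W^1$ contains an isotropic subspace of dimension $n$.
This is impossible, since $W^1$ is symplectic of rank at most $2n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}(ii),(iii)]
Each Galois conjugate $W$ carries a flat non-degenerate Hermitian form and a flat symplectic form, so $\bar W\cong W$.
Hence the traces of the monodromy generate a totally real number field $K$.
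Together with the theorem of Klevdal and Patrikis, this proves (ii).

The rest is a standard construction, cf.~\cite{CS,LS,Simpson}.
The $K$-span of the monodromy group is a central simple $K$-algebra, so it is split by a cyclotomic extension.
Thus $V$ has a model $V_L$ over a CM field $L\subset\C$.
The traces are integral and $V$ is irreducible, so the $\cO_L$-span of the monodromy group is an order.
It preserves a lattice $\mathcal H\subset V_L$, and
\[
\mathcal H\otimes_\Z\C=\bigoplus_{\iota\colon L\to\C}V^\iota .
\]

Choose one embedding $\iota$ from each complex conjugate pair, including the given inclusion $L\subset\C$.
By Lemma~\ref{Lem_WeightOne}, we can give $V^\iota$ a Hodge structure with types in $\{(1,0),(0,1)\}$.
For the given inclusion we take the original one.
On $V^{\bar\iota}$ we take the conjugate structure.
This makes $\mathcal H$ an integral variation of Hodge structure of type $\{(1,0),(0,1)\}$.

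The conjugate dual of $V_L$ has the same character as $V_L$, so $V_L$ carries a non-degenerate flat Hermitian form $b$.
By irreducibility, $b^\iota$ is a real multiple of the polarization of $V^\iota$.
Choose a totally imaginary $\zeta\in L$ such that $i\,\iota(\zeta)\,b^\iota$ is a positive multiple of this polarization for each chosen $\iota$.
Then $\tr_{L/\Q}(\zeta b)$ polarizes $\mathcal H$.
By~\cite[4.4.3]{Del71}, $\mathcal H=R^1\pi_*\Z$ for a polarized abelian scheme $\pi\colon A\to U$.

The space of morphisms of complex variations $V\to\mathcal H\otimes\C$ is non-zero and stable under conjugation.
A non-zero real element of it is injective, and its image is a direct summand because $\mathcal H$ is polarized.
\end{proof}

\begin{rem}\label{Rem_Integrable}
The summand $V$ gives a surjection $\operatorname{Lie}(A/U)\to F^*=T^*U$, which takes local sections of the period lattice to closed one-forms.
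So the canonical symplectic form of $T^*U$ induces a closed holomorphic two-form of rank $2n$ on $A$, and the fibres of $\pi$ are isotropic.
If the monodromy preserves a rational structure on $TU$, then by (ii) it preserves a lattice.
In that case, after rescaling, $(g,\nabla)$ is the base of an algebraic integrable system~\cite[\S3]{Freed}.
\end{rem}

\section{The moduli spaces}\label{Sect_Moduli}

\begin{proof}[Proof of Theorem~\ref{Thm_Moduli}]
We may assume that $\mathcal M$ is non-empty, so that $n\ge3$ and the prescribed eigenvalues are roots of unity.
The representations $\pi_1(U)\to\Sp(2n,\C)$ with these eigenvalues form an affine variety.
By~\cite{Kashiwara}, each of them is quasi-unipotent around every boundary divisor of $\bar U$.
The corresponding characteristic polynomials are regular functions with countably many values, so they take finitely many values.
Hence only finitely many local conjugacy classes occur.
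For each choice of these classes, the irreducible cohomologically rigid representations are isolated points of a moduli space of finite type~\cite[\S4]{KP}.
By Theorem~\ref{Thm_Main}(i), only finitely many monodromies occur in $\mathcal M$.

Suppose that two of the structures have isomorphic monodromies.
The isomorphism is unique up to scale, so by (H1) it respects the Hodge decompositions.
After multiplication by a scalar it also respects the real structures and the polarizations.
We may therefore regard the two structures as one polarized real variation $V$ with two closed forms $\sigma$ and $\sigma'=P\sigma$, where $P$ is a holomorphic automorphism of $F$.

The equation $\theta\wedge\sigma'=0$ says that $P$ lies in the centroid of $\Xi$.
By Proposition~\ref{Prop_GenericCubic}(iii), $P$ is a scalar function $c$.
Then $dc\wedge\sigma=0$, so $c$ is constant.
Conversely, for each $c\in\C^*$ the real isomorphism $c\sigma+\bar c\bar\sigma$ transports $\nabla$ and $\omega$ to a special K\"ahler structure with metric $|c|^2g$ and cubic form $c^2\,\Xi$.
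Modulo rescaling, these structures form a circle.
\end{proof}

\begin{example}
Let $Z\subset\PP^5$ be a smooth cubic fourfold, and let $U\subset(\PP^5)^\vee$ parametrize its smooth hyperplane sections.
Their intermediate Jacobians form an algebraic integrable system~\cite{DM}, which has a hyperk\"ahler compactification~\cite{Sacca}.
The form $\omega$ is the direct image of a smooth form on this compactification, so the structure is of finite type.

Take $Z$ with equation $\sum_{j\le4}x_j^3+x_5\sum_{j<k\le4}x_jx_k+x_5^2\lambda(x)=0$, where $\lambda$ is a general linear form.
By Griffiths' description of the Higgs field in terms of the Jacobian ring, $\Xi$ at the hyperplane $x_5=0$ is proportional to the third elementary symmetric polynomial in five variables.
For this cubic $\ker H(e_j)=\C e_j$, so any element of the centroid is diagonal.
Since $\Xi(e_j,e_k,e_l)\ne0$ for distinct indices, it is scalar.
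Having scalar centroid is an open condition.
Hence this structure is irreducible and satisfies (A).
\end{example}

We end with the case of $\PP^n$ which our method leaves open, namely that of isothermic structures.

\begin{conj}
Let $n\ge2$.
Every irreducible special K\"ahler structure of finite type on a Zariski open subset of $X=\PP^n$ with $\omega\ge c\,\omega_X$ satisfies conclusion (iii) of Theorem~\ref{Thm_Main}.
\end{conj}

\end{document}
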